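# A short proof of the Bayard–Schnürer theorem on entire hypersurfaces of constant Gauss curvature in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayard and Schnürer proved the existence and uniqueness of entire spacelike hypersurfaces of constant Gauss curvature whose lightlike directions form a given $C^{1,1}$ domain of the sphere. They also proved stability under logarithmic Gauss curvature flow. We give a short proof of both results. After a Legendre transform, two elementary functions replace their barrier construction, and no estimate is needed to keep the hypersurfaces spacelike. The same proof covers $C^1$ domains.

## 1. Introduction

### 1.1 The theorems

Let $n\ge2$. "Strictly convex" means having positive definite Hessian. Call $u\in C^\infty(\mathbb R^n)$ *admissible* if it is strictly convex and $|Du|<1$. The Gauss curvature of its graph in Minkowski space is
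$$K[u]=\frac{\det D^2u}{(1-|Du|^2)^{(n+2)/2}}.$$
Its Gauss map is $Du$, with values in the open unit ball $B$, the Klein model of hyperbolic space.

For a nonempty closed set $F\subset S^{n-1}$, put
$$V(x)=\max_{\lambda\in F}x\cdot\lambda,\qquad \Omega=\operatorname{int}\operatorname{conv}F,$$
$$\mathcal U=\{u\text{ admissible}:\ u(x)-V(x)\to0\text{ as }|x|\to\infty\}.$$
A *cap of radius* $R\in(0,2)$ is a set $\{\xi\in S^{n-1}:|\xi-e|\le R\}$ with $|e|=1$. We assume throughout:

> **(C)** For every $\lambda\in F$ and $\varepsilon>0$, the set $F$ contains a cap, of some radius $R$, at distance at most $\varepsilon R$ from $\lambda$.

Every closed union of caps satisfies (C). This includes all the sets treated in [BS]: closures of open sets with $C^{1,1}$ boundary and, for $n=2$, finite unions of nontrivial arcs.

Closures of open sets with $C^1$ boundary also satisfy (C). Indeed, the point at distance $t$ along the inner normal at $\lambda\in\partial F$ is the centre of a cap in $F$ of radius $(1-o(1))t$.

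A *lower barrier* is a continuous function $\underline u$ with $\underline u-V\to0$ at infinity, such that $K[\varphi](x)\ge1$ whenever $\varphi$ is admissible and $\underline u-\varphi$ has a maximum at $x$. An *upper barrier* $\overline u$ is defined in the same way, with "$\le1$" and "minimum". The viscosity sub- and supersolutions in [BS] are barriers in this sense.

**Theorem A.** *There is exactly one $u_F\in\mathcal U$ with $K[u_F]=1$. Its Gauss map is a diffeomorphism onto $\Omega$, and $\underline u\le u_F\le\overline u$ for all lower and upper barriers.*

*For $\sigma>0$, the functions $u_\sigma(x)=\sigma u_F(x/\sigma)$ belong to $\mathcal U$, have curvature $\sigma^{-n}$, lie strictly above $V$, and increase strictly with $\sigma$.*

**Theorem B.** *Let $u_0\in\mathcal U$ satisfy $|\log K[u_0]|\le A$. There is exactly one function $u\in C^\infty(\mathbb R^n\times(0,\infty))\cap C(\mathbb R^n\times[0,\infty))$ with admissible time slices such that*
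$$u_t=\sqrt{1-|Du|^2}\,\log K[u],\qquad u(\cdot,0)=u_0,$$
*and $u(x,t)-V(x)\to0$ as $|x|\to\infty$, uniformly in $t$. If $u_0$ lies between a lower and an upper barrier, so does every $u(\cdot,t)$. With $\gamma=ne^{-2A/n}$,*
$$|\log K[u(\cdot,t)]|\le Ae^{-\gamma t},\qquad |u(\cdot,t)-u_F|\le \frac A\gamma e^{-\gamma t}\quad\text{on }\mathbb R^n.$$
*All derivatives converge exponentially on compact sets.*

These statements contain Theorems 1.1–1.3 of [BS], in the arXiv numbering. The barriers of their Theorem 1.1 can be taken to be $u_\sigma$ with $\sigma<1$ and $\sigma>1$. Since the Gauss map is open, the "convex hull" in their Theorem 1.2 means $\Omega$.

### 1.2 Previous work

Li [Li] used the Legendre transform to treat $F=S^{n-1}$. Guan, Jian and Schoen [GJS] extended this approach to a hemisphere, and obtained weak solutions for general $F$. Their barriers include the *semitrough*, a symmetric solution defined by an ordinary differential equation; see also [HN].

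Bayard and Schnürer [BS] proved the existence and stability theorems for $C^{1,1}$ boundaries. As far as I know, theirs is the only previous proof covering this class in all dimensions, and the only previous proof of the flow theorem.

For $n=2$, Bonsante, Seppi and Smillie [BSS] solved the elliptic problem for every regular domain other than a wedge. In that dimension this is more general than Theorem A. Their barrier is built from harmonic maps. Wang and Xiao used the Legendre transform for $\sigma_k$ curvature [WX1], taking the solution of [BS] as a barrier, and for other flows asymptotic to the full light cone [WX2].

In the dual picture, the main difficulty is to show that a solution of a Monge–Ampère equation has infinite slope at every point of $F$. Related results at flat boundary pieces, some with logarithmic barriers, appear in [Ge, Le, Ni]. At a single point $\lambda$, the criterion of [Ni] asks for a right-hand side at least $c|y-\lambda|^{-n}$. Ours is only bounded below by $c|y-\lambda|^{-(n+2)/2}$, which is not enough when $n\ge3$. We use none of these results.

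### 1.3 What is new

The new ingredients are the explicit barriers of Lemma 1 and the slope estimate of Lemma 2. We also approximate the flow on sublevel sets of the dual initial function, so that the boundary data are constant. The proof of [BS] changes as follows.

| In [BS] | Here |
|---|---|
| Semitroughs, their asymptotics, uniform control under Lorentz transformations, and two envelopes | One determinant identity and its evaluation at one point (Lemmas 1 and 2) |
| Blow-down theory of Treibergs and Choi–Treibergs | Elementary convex duality (Lemma 3) |
| Spacelike gradient estimates and the Lorentzian Dirichlet theorems of Delanoë and Bartnik–Simon | The Euclidean Dirichlet problem with zero data; $\lvert Du\rvert<1$ is automatic |
| Evolution equations for geometric tensors | Pogorelov's computation in flat coordinates (Lemma 4) |
| A time-dependent cutoff and a sketched double normal estimate by Trudinger's method | A fixed cutoff; the double normal derivative is read off from the equation |

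The weakening of $C^{1,1}$ to (C) requires no extra work. It appears to be new for $n\ge3$.

Several ideas are borrowed. The dual formulation is that of [Li, GJS, WX2], and our barriers have the symmetry of the semitroughs. The use of inscribed caps and the mechanism of exponential decay come from [BS]. The second derivative estimates follow Pogorelov (see [GT, Ch. 17]) and [CNS].

### 1.4 Standard results used

Besides the maximum principle, we use two classical facts about nondegenerate equations on bounded domains.

**(T1)** [CNS] Let $\Omega'$ be smooth, bounded and uniformly convex, and let $f\in C^\infty(\overline{\Omega'})$ be positive. Then $\det D^2w=f$, $w|_{\partial\Omega'}=0$, has a strictly convex solution in $C^\infty(\overline{\Omega'})$.

**(T2)** (Evans–Krylov and Schauder theory; [Kr], [Lb, Ch. XIV].) Consider $w_t=a(y)\log\det D^2w+b(y)$, with $a>0$ and $b$ smooth. Bounds
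$$|w|+|Dw|\le C,\qquad C^{-1}I\le D^2w\le CI$$
imply interior bounds on all derivatives. This includes stationary solutions.

On a smooth bounded domain, take zero boundary values and initial data that are smooth and strictly convex up to the boundary and compatible to all orders. Then a smooth strictly convex solution exists for a short time. It continues as long as the above bounds hold up to the boundary.

## 2. Two explicit barriers

On $B$, put
$$s(y)=\sqrt{1-|y|^2},\qquad M[w]=s^{n+2}\det D^2w.$$
Direct computation gives
$$P:=-D^2s=\frac1s\Big(I+\frac{y\otimes y}{s^2}\Big),\qquad P^{-1}=s(I-y\otimes y),\qquad M[-s]=1.\tag{1}$$

We use the usual *comparison principle*. Let $v,w$ be smooth and strictly convex on a subdomain of $B$, and continuous on its closure. If $M[v]\ge M[w]$ inside and $v\le w$ on the boundary, then $v\le w$. Indeed, $\sigma v-w$ has no interior maximum when $\sigma>1$.

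For $|e|=1$ and $|a|<1$, put
$$\ell(y)=\frac{e\cdot y-a}{\sqrt{1-a^2}},\qquad B_\ell=\{y\in B:\ell(y)>0\}.$$
The set $B_\ell$ is the interior of the convex hull of the cap $S^{n-1}\cap\{\ell\ge0\}$.

**Lemma 1.** *The functions*
$$\phi_\ell=-\ell\log(1+s/\ell),\qquad \psi_\ell=-2s^{1-1/n}\ell^{1/n}$$
*are strictly convex in $B_\ell$, tend to zero at $\partial B_\ell$, and satisfy $M[\phi_\ell]\le1\le M[\psi_\ell]$.*

*Proof.* The boundary values are clear. Both functions have the form $v=-\ell G(r)$, where $r=s/\ell$ and $G'>0>G''$. Write $\ell=p\cdot y-q$, so that $|p|^2-q^2=1$, and put $\zeta=\ell\,Dr=-y/s-rp$. Then
$$D^2v=G'P-\frac{G''}{\ell}\,\zeta\otimes\zeta>0.$$
Using $s=r\ell$ and $|y|^2=1-r^2\ell^2$, we find
$$\begin{aligned}
|\zeta|^2-(y\cdot\zeta)^2&=|y|^2+2rs\,p\cdot y+r^2\big(|p|^2-(p\cdot y)^2\big)\\
&=1+r^2\big(|p|^2-(p\cdot y-\ell)^2\big)=1+r^2.
\end{aligned}$$
By (1) and the formula for the determinant of a rank-one perturbation,
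$$M[v]=(G')^{n-1}\big(G'-r(1+r^2)G''\big).$$
Taking $G=\log(1+r)$ and $G=2r^{1-1/n}$ gives
$$M[\phi_\ell]=\frac{1+2r+r^3}{(1+r)^{n+1}}\le1,\qquad 
M[\psi_\ell]=2^n\Big(1-\frac1n\Big)^n\frac{n+1+r^2}{nr}\ge 2^n\cdot\frac14\cdot\frac2n\ge1.\qquad\square$$

Let $\mathcal W$ be the set of functions in $C^\infty(\Omega)\cap C(\overline\Omega)$ that are strictly convex in $\Omega$ and vanish on $\partial\Omega$. They are negative in $\Omega$.

**Lemma 2 (infinite slope).** *If $w\in\mathcal W$ and $\inf M[w]>0$, then for every $\lambda\in F$,*
$$\sup_{y\in\Omega}\frac{-w(y)}{|y-\lambda|}=\infty.$$

*Proof.* After multiplying $w$ by a constant, we may assume $M[w]\ge1$. Fix $\varepsilon\in(0,1)$. By (C), there is a cap in $F$, with centre $e$ and radius $R$, containing a point $\mu$ with $|\mu-\lambda|\le\varepsilon R$.

This cap corresponds to $a=1-R^2/2$, and $\sqrt{1-a^2}\le R$. Since $B_\ell\subset\Omega$, comparison gives
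$$-w\ge\ell\log(1+s/\ell)\quad\text{in }B_\ell.$$
The right side increases with each of $\ell$ and $s$.

The point $z=(1-R^2/4)e$ satisfies $\ell(z)\ge R/4$, $s(z)\ge R/2$ and $|z-\mu|\le2R$. Put $y=(1-\varepsilon)\mu+\varepsilon z$. Since $\ell$ is affine and $s^2$ is concave,
$$\ell(y)\ge\varepsilon R/4,\qquad s(y)\ge\sqrt\varepsilon\,R/2,\qquad |y-\lambda|\le3\varepsilon R.$$
Hence $-w(y)/|y-\lambda|\ge\frac1{12}\log(1+2/\sqrt\varepsilon)$. Let $\varepsilon\to0$. $\square$

## 3. Duality

For $w\in\mathcal W$, define
$$w^*(x)=\max_{y\in\overline\Omega}\big(x\cdot y-w(y)\big).$$
This operation reverses order, does not increase uniform distances, and satisfies $(\sigma w)^*(x)=\sigma w^*(x/\sigma)$. Note also that $V(x)=\max_{y\in\overline\Omega}x\cdot y$.

**Lemma 3.**

(a) *If $w\in\mathcal W$ and $\inf M[w]>0$, then $u=w^*$ belongs to $\mathcal U$, and $u>V$.*

(b) *Every $u\in\mathcal U$ equals $w^*$ for some $w\in\mathcal W$.*

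*In both cases $Du:\mathbb R^n\to\Omega$ is a diffeomorphism with inverse $Dw$. At $y=Du(x)$,*
$$u(x)+w(y)=x\cdot y,\qquad K[u](x)\,M[w](y)=1.\tag{2}$$

*Proof.* The gradient of a smooth strictly convex function on a convex domain is a diffeomorphism onto an open set. On that set the Legendre transform is smooth, with the inverse gradient map and the inverse Hessian. This gives (2). It remains to identify the gradient images and the boundary behaviour.

(a) Given $x$, choose $\lambda\in F$ with $x\cdot\lambda=V(x)$. Lemma 2 provides $y\in\Omega$ with $-w(y)>|x||y-\lambda|$. Thus $x\cdot y-w(y)>V(x)$.

It follows that $u(x)>V(x)$, and that the maximum defining $u(x)$ is not attained on $\partial\Omega$. So $Dw(\Omega)=\mathbb R^n$, and $u$ is admissible. At $y=Du(x)$,
$$0<u(x)-V(x)\le-w(y).\tag{3}$$
As $|x|\to\infty$, the point $y$ leaves every compact subset of $\Omega$, so $w(y)\to0$.

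(b) The function $u-V$ is bounded. Hence $x\mapsto u(x)-x\cdot y$ attains a minimum if $y\in\Omega$, and is unbounded below if $y\notin\overline\Omega$. The open set $Du(\mathbb R^n)$ therefore equals $\Omega$.

Put $w(y)=\sup_x(x\cdot y-u(x))$ on $\Omega$. We must show that $w\to0$ at $\partial\Omega$. Since $|Du|<1$, for $\lambda\in F$ and $t\to\infty$ we have
$$u(x)\ge u(x+t\lambda)-t\ge x\cdot\lambda-o(1).$$
Thus $u\ge V$, and so $w\le0$. If $\nu$ is an outer normal to $\Omega$ at $y_0\in\partial\Omega$, then for every $t>0$,
$$\liminf_{y\to y_0}w(y)\ge t\nu\cdot y_0-u(t\nu)=V(t\nu)-u(t\nu).$$
The right side tends to zero as $t\to\infty$. $\square$

## 4. Interior estimates

We treat the elliptic and parabolic problems together. Consider smooth strictly convex solutions of
$$w_t=s\big(\log M[w]-g(y)\big).\tag{4}$$
Write this as $w_t=s\Theta+b(y)$, where $\Theta=\log\det D^2w$. Let $L=\partial_t-s\,w^{ij}\partial_{ij}$, where $(w^{ij})=(D^2w)^{-1}$. Then
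$$Lw=w_t-ns,\qquad Lw_t=0,\qquad Lw_k=s_k\Theta+b_k.\tag{5}$$
We write $\|D^2w\|$ for the largest eigenvalue. For stationary solutions, the next lemma is Pogorelov's classical estimate.

**Lemma 4.** *Let $\eta=c-w$, with $c$ constant. Suppose that*
$$\Phi=\eta\,e^{|Dw|^2/2}\,\|D^2w\|$$
*attains a positive maximum over $\overline{\Omega'}\times[0,T]$ at a point of $\Omega'\times(0,T]$. Then this maximum is bounded in terms of $n$ and bounds at that point for $1/s$, $\eta$, $|Dw|$, $|w_t|$, $|g|$, $|Dg|$ and $|D^2g|$.*

*Proof.* By (4), $\Theta$ is bounded at the point. Rotate coordinates so that $D^2w=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$ there, with $\kappa_1$ largest. The function
$$W=\log w_{11}+\log\eta+\tfrac12|Dw|^2$$
satisfies $DW=0$ and $LW\ge0$ at the point. With $q_i=w_{11i}/\kappa_1$, the first condition reads $q_i=w_i/\eta-\kappa_iw_i$. Hence
$$\frac{|q_1|}{\kappa_1}\le C+\frac C{\eta\kappa_1},\qquad 
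\frac{w_i^2}{\kappa_i\eta^2}\le\frac{q_i^2}{\kappa_i}+\frac C\eta.\tag{6}$$

Differentiating the equation twice gives
$$Lw_{11}=-s\sum_{i,j}\frac{w_{ij1}^2}{\kappa_i\kappa_j}+2s_1\sum_i\frac{w_{ii1}}{\kappa_i}+s_{11}\Theta+b_{11}.$$
The terms with $i=j\ge2$ absorb the corresponding linear terms, because $2s_1z-sz^2\le s_1^2/s$. Keeping also the terms with $i=1$ or $j=1$, we get
$$\frac{Lw_{11}}{\kappa_1}\le-s\frac{q_1^2}{\kappa_1}-2s\sum_{i\ge2}\frac{q_i^2}{\kappa_i}+C\,\frac{1+|q_1|}{\kappa_1}.$$
Now use (5), (6) and the identity $L\log f=Lf/f+s\,w^{ij}f_if_j/f^2$:
$$\begin{aligned}
L\log w_{11}&\le-s\sum_{i\ge2}\frac{q_i^2}{\kappa_i}+C+\frac C{\kappa_1}+\frac C{\eta\kappa_1},\\
L\log\eta&\le s\sum_{i\ge2}\frac{q_i^2}{\kappa_i}+\frac C\eta+\frac C{\eta^2\kappa_1},\\
L\big(\tfrac12|Dw|^2\big)&=\sum_kw_kLw_k-s\sum_i\kappa_i\le C-s\kappa_1.
\end{aligned}$$
Add these inequalities and multiply by the bounded quantity $\eta$. This gives $s\eta\kappa_1\le C+C/(\eta\kappa_1)$, which bounds $\eta\kappa_1$. $\square$

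**Lemma 5 (compactness).** *Let $\Omega_j\Subset\Omega$ be increasing convex domains that exhaust $\Omega$. Let $w_j\in C^\infty(\overline{\Omega_j}\times[0,\infty))$ be strictly convex solutions of (4), with $g=g_j$, that vanish on $\partial\Omega_j$. Assume:*

1. *$|\partial_tw_j|\le C$ and $w_j\ge v$, for a fixed $v\in C(\overline\Omega)$ vanishing on $\partial\Omega$.*
2. *For each compact $E\subset\Omega$ there is $\delta>0$ such that $g_j=0$ and $w_j\le-2\delta$ on $E$, for all $t$ and all large $j$.*
3. *Either the $w_j$ are stationary, or $D^2w_j(\cdot,0)$ is locally bounded uniformly in $j$.*

*Then for compact $E\subset\Omega$ and $\tau>0$, all derivatives of $w_j$, and the matrices $(D^2w_j)^{-1}$, are bounded on $E\times[\tau,\infty)$, uniformly for large $j$.*

*Proof.* Given $E$, take $\delta$ from assumption 2 and put $\eta=-\delta-w_j$. At each time, $\{\eta>0\}$ lies in the fixed compact set $\{v\le-\delta\}\subset\Omega$. For large $j$, the function $g_j$ vanishes near this set. On the set, convexity gives
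$$|Dw_j(y,t)|\le\frac{|w_j(y,t)|}{\operatorname{dist}(y,\partial\Omega_j)}\le C.$$
Lemma 4 and assumption 3 now bound $\Phi$ from above, independently of $j$ and $T$. (In the stationary case the maximum is also attained at positive times.)

Since $\eta\ge\delta$ on $E$, the Hessians are bounded there. By (4), their determinants are bounded below by a positive constant. As $E$ was arbitrary, (T2) finishes the proof. $\square$

## 5. Proof of Theorem A

**Existence.** Exhaust $\Omega$ by increasing smooth uniformly convex domains $\Omega_j\Subset\Omega$. By (T1), solve
$$M[w_j]=1\ \text{ in }\Omega_j,\qquad w_j=0\ \text{ on }\partial\Omega_j.$$
By comparison, the $w_j$ decrease with $j$ and satisfy $w_j\ge-s$. They also satisfy $w_j\ge\psi_\ell$ whenever $\Omega\subset B_\ell$. Their limit $w<0$ obeys the same lower bounds.

At a point of $\partial\Omega\cap\partial B$, the function $s$ vanishes. A point of $\partial\Omega\cap B$ lies on a supporting hyperplane $\{\ell=0\}$, and there $\psi_\ell$ vanishes. So $w$ extends continuously by zero to $\partial\Omega$.

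Lemma 5 applies with $v=w$ and $g_j=0$; assumption 2 follows from monotonicity. Thus $w\in\mathcal W$ and $M[w]=1$. Call this function $w_F$.

By Lemma 3, $u_F=w_F^*$ belongs to $\mathcal U$, has curvature one, and has the stated Gauss map. The same lemma applies to $u_\sigma=(\sigma w_F)^*$. These functions increase strictly with $\sigma$, because the maximum defining them is attained where $w_F<0$.

**Barriers and uniqueness.** Let $\underline u$ be a lower barrier and let $\sigma>1$. If $\underline u-u_\sigma$ were positive somewhere, it would attain a maximum, since it tends to zero at infinity. At that point $\sigma^{-n}=K[u_\sigma]\ge1$, which is false. Letting $\sigma\downarrow1$ gives $\underline u\le u_F$.

The same argument with $\sigma\uparrow1$ gives $u_F\le\overline u$. Any solution in $\mathcal U$ is both a lower and an upper barrier, so it equals $u_F$. $\square$

## 6. The flow on a bounded domain

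Put $\Lambda=e^{2A/n}$, so that $\gamma=n/\Lambda$.

**Lemma 6.** *Let $\Omega'\Subset B$ be a smooth convex domain. Let $\rho$ be smooth and strictly convex on $\overline{\Omega'}$, with $\rho=0$ on $\partial\Omega'$ and $|\log M[\rho]|\le A$. Let $\chi\in C_c^\infty(\Omega')$ satisfy $0\le\chi\le1$, and put $g=(1-\chi)\log M[\rho]$.*

*Then (4) has a smooth strictly convex solution on $\overline{\Omega'}\times[0,\infty)$ that equals $\rho$ on the parabolic boundary. It satisfies*
$$\Lambda\rho\le w\le\rho/\Lambda,\qquad |w_t|\le Ae^{-\gamma t}s.\tag{7}$$

*Proof.* Near $\partial\Omega'$, the function $\rho$ is a stationary solution. So all compatibility conditions hold, and (T2) gives a solution on a maximal time interval. The constants $C$ below may depend on $\Omega'$, $\rho$ and $\chi$, but not on time.

*Step 1: proof of (7).* By (1) and the arithmetic–geometric mean inequality,
$$Ls=s\operatorname{tr}\big((D^2w)^{-1}P\big)\ge ns\,M[w]^{-1/n}>0.\tag{8}$$
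We have $Lw_t=0$. Moreover, $w_t=0$ on $\partial\Omega'$, and $w_t=s\chi\log M[\rho]$ at $t=0$. The maximum principle gives $|w_t|\le As$. Hence both
$$\log M[w]=\frac{w_t}s+g\qquad\text{and}\qquad \log\frac{M[w]}{M[\rho]}=\frac{w_t}s-\chi\log M[\rho]$$
have absolute value at most $2A$.

By comparison, the second bound gives $\Lambda\rho\le w\le\rho/\Lambda$. The first bound and (8) give $L(e^{-\gamma t}s)\ge0$. The maximum principle then yields $|w_t|\le Ae^{-\gamma t}s$.

*Step 2: the Hessian on the boundary.* By (7), on $\partial\Omega'$ we have $Dw=\theta D\rho$ with $\Lambda^{-1}\le\theta\le\Lambda$. By convexity, $|Dw|\le C$ everywhere. Differentiating along the boundary gives $w_{\tau\tau'}=\theta\rho_{\tau\tau'}$ for tangent vectors $\tau,\tau'$. So the tangential block of $D^2w$ is bounded and uniformly positive definite.

Fix $y_0\in\partial\Omega'$, with unit normal $\nu$ and a unit tangent vector $\tau$. The affine vector field
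$$X(y)=\tau-\frac{\langle D^2\rho(y_0)\tau,\,y-y_0\rangle}{|D\rho(y_0)|^2}\,D\rho(y_0)$$
satisfies $|X\cdot D\rho|\le C|y-y_0|^2$. Therefore $h=X\cdot Dw$ satisfies $|h|\le C|y-y_0|^2$ on the parabolic boundary. By (5),
$$Lh=\sum_kX^kLw_k-2s\operatorname{div}X$$
is bounded.

Choose $\varepsilon>0$ with $D^2\rho\ge3\varepsilon I$, and put $\beta=\varepsilon|y-y_0|^2-\rho$. Then $\beta\ge\varepsilon|y-y_0|^2$, and
$$L\beta\ge\varepsilon s\sum_iw^{ii}\ge\varepsilon ns(\det D^2w)^{-1/n}\ge1/C.$$
The maximum principle gives $|h|\le C\beta$. Both sides vanish at $y_0$, so $|h_\nu|\le C$ there, and hence $|w_{\tau\nu}|\le C$.

Finally, $\det D^2w$ is bounded. It is affine in $w_{\nu\nu}$, and the coefficient is the determinant of the tangential block. So $w_{\nu\nu}$ is bounded too.

*Step 3: continuation.* Lemma 4, with $\eta=1-w\ge1$, now bounds $D^2w$ on all of $\overline{\Omega'}$. Its determinant is bounded below by a positive constant. By (T2), the solution exists for all time. $\square$

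## 7. Proof of Theorem B

**Existence.** By Lemma 3(b), $u_0=w_0^*$ with $w_0\in\mathcal W$ and $|\log M[w_0]|\le A$. For large $j$, apply Lemma 6 with
$$\Omega_j=\{w_0<-1/j\},\qquad \rho_j=w_0+1/j,\qquad \chi_j=1\text{ on }\Omega_{j-1}.$$
By (7), the resulting solutions satisfy the assumptions of Lemma 5 with $v=\Lambda w_0$. A subsequence therefore converges smoothly on compact subsets of $\Omega\times(0,\infty)$. The limit is a strictly convex solution of $w_t=s\log M[w]$, and
$$\Lambda w_0\le w\le w_0/\Lambda,\qquad |\log M[w]|\le Ae^{-\gamma t},\qquad |w-w_0|\le At.\tag{9}$$

In particular, Lemma 3(a) applies to every $w(\cdot,t)$. Put $u(\cdot,t)=w(\cdot,t)^*$. The map $(y,t)\mapsto(Dw(y,t),t)$ is a diffeomorphism onto $\mathbb R^n\times(0,\infty)$, so $u$ is smooth there. By (2),
$$u_t(x,t)=-w_t(y,t)=-s\log M[w]=\sqrt{1-|Du|^2}\,\log K[u].$$
From (9) we get the stated bound on $\log K[u]$. We also get $|u-u_0|\le At$, which gives continuity at $t=0$, and
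$$V<(w_0/\Lambda)^*\le u(\cdot,t)\le(\Lambda w_0)^*.\tag{10}$$
Since $(\Lambda w_0)^*\in\mathcal U$, we have $u-V\to0$ at infinity, uniformly in $t$.

**Uniqueness and barriers.** Let $\tilde u$ be either a second solution or a lower barrier with $\tilde u\le u_0$. Suppose that $\tilde u-u-\varepsilon t$ is positive somewhere in $\mathbb R^n\times[0,T]$, for some $\varepsilon>0$. By the behaviour at infinity, it attains a positive maximum, necessarily at a time $t>0$.

- If $\tilde u$ is a solution, then at that point $D\tilde u=Du$ and $D^2\tilde u\le D^2u$. The equation gives $\tilde u_t\le u_t$, whereas maximality gives $\tilde u_t\ge u_t+\varepsilon$.
- If $\tilde u$ is a lower barrier, then $K[u]\ge1$ at that point. The equation gives $u_t\ge0$, whereas maximality gives $u_t\le-\varepsilon$.

Both cases are impossible, so $\tilde u\le u$. The symmetric argument shows that $u$ lies below any second solution, and below any upper barrier that lies above $u_0$.

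**Convergence.** Put $\sigma(t)=\exp(Ae^{-\gamma t}/n)$. By (9) and comparison,
$$\sigma(t)\,w_F\le w(\cdot,t)\le w_F/\sigma(t).$$
So $w(\cdot,t)\to w_F$ and $u(\cdot,t)\to u_F$ uniformly. Integrating $|u_t|\le Ae^{-\gamma t}$ from $t$ to $\infty$ gives the stated rate.

For the derivatives, let $x$ range over a compact set and put $y=Du(x,t)$. By (9), (3) and (10),
$$\Lambda|w_0(y)|\ge-w(y,t)\ge u(x,t)-V(x)\ge c>0,$$
with $c$ independent of $t$. So $y$ stays in a compact subset of $\Omega$. The bounds of Lemma 5 then bound all derivatives of $u$, locally in $x$ and uniformly for $t\ge1$. Interpolation with the uniform estimate gives exponential convergence of every derivative on compact sets. $\square$
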